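# Thermal and higher-order realizations of interdependence melt at different thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dependency links between $M$ networks of Ising spins can be implemented as adaptive local temperatures or as directed $(M+1)$-spin interactions. Mean-field theory and numerics have suggested that the two are equivalent and map onto the diluted $(M+1)$-spin ferromagnet, whose zero-temperature threshold is that of interdependent percolation. Here we analyze both dynamics rigorously on sparse random graphs. At large mean degree, we determine their melting temperatures up to a vanishing additive error and prove that the ordered state has an exponentially long lifetime below them. The higher-order dynamics matches the multi-spin spinodal, while the thermal dynamics exceeds it by an explicit constant. At low temperature and with many layers, the roles are exchanged. The thermal dynamics orders at the percolation threshold $\ln M+\ln\ln M+1+o(1)$, while the higher-order dynamics needs mean degree $\ln M+2\ln\ln M+a+o(1)$, with $a\approx0.050$.

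*Introduction.* Interdependent random networks lose their mutual giant component abruptly [1,2], as has been proved for Erdős–Rényi (ER) layers [3]. Building on dynamic interdependence [4], Bonamassa, Gross and Havlin [5] proposed two physical realizations of dependency links in Ising networks, one thermal and one higher-order. Their simulations indicated that the two have the same equilibria. Their population dynamics reproduced the replica-symmetric (RS) spinodal of the diluted $(M+1)$-spin ferromagnet [6]. At zero temperature this line ends at the clustering point of XOR-SAT [7], which they identified with the percolation threshold.

At positive temperature, the analytical support for this mapping is the annealed approximation. It gives only the leading term of the melting temperature at large degree. The simulated sparse networks were more fragile than predicted, and this was modeled by adding noise of adjustable strength. Later work has addressed critical exponents and spatial embedding [8], as well as experiments [9]. To our knowledge, the thresholds of the two dynamics on sparse graphs have not been derived. The obstacle is that neighboring spins influence each other unequally, so detailed balance fails in general and the equilibrium cavity method does not apply.

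Here we obtain these thresholds directly from the flip rates, with no closure assumption or fitted parameter. We prove the multi-spin mapping for the higher-order scheme one order beyond the annealed approximation, on both ER and random regular layers. We prove the percolation mapping for the thermal scheme with many layers. In each regime we compute how far the other scheme departs from the mapping.

Our large-degree expansion is related to the dynamical TAP equations [10]. Spectral control of local fields, combined with a Taylor expansion, has been used for voting on expanders [11], and the size of mean-field errors on random graphs is studied in Ref. [12]. We add a coupling to spins driven by a uniform field, which identifies the first correction exactly and controls it for exponentially long times.

*Interdependent spin dynamics.* Take $M\ge2$ independent graphs on the same $N$ nodes, with adjacency matrices $A^\mu$ and degrees $k_i^\mu$. They are either all ER with mean degree $c$, in which case we set $v=1$, or all random $c$-regular, with $v=0$. All nodes are interdependent.

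Every spin $\sigma_i^\mu$ starts at $+1$ and is updated at rate one. At an update it draws $U$ uniformly from $[-1,1]$, and becomes $+1$ if $U\le F_i^\mu$ and $-1$ otherwise, where

$$
F_i^\mu=\tanh\Big(\beta h_i^\mu\prod_{\nu\ne\mu}\Theta_i^\nu\Big),\qquad
h_i^\mu=(A^\mu\sigma^\mu)_i,\qquad
\Theta_i^\nu=\frac{(A^\nu s^\nu)_i}{k_i^\nu}. \tag{1}
$$

Here $\beta=1/T$, and $\Theta_i^\nu=0$ if $k_i^\nu=0$. This is the Glauber rule of Ref. [5]. The vector $s^\nu$ is the record of layer $\nu$ that the other layers use. For a stage length $\tau>0$, put $\hat t=\tau\lfloor t/\tau\rfloor$.

∘ *Higher-order scheme.* The record is the current configuration, $s^\nu(t)=\sigma^\nu(t)$. We set $\kappa=1$.

∘ *Thermal scheme.* The record is $s^\nu(t)=\langle\sigma^\nu(\hat t)\rangle$, averaged over thermal noise on the given graphs. During each stage the layers relax at fixed local inverse temperatures $\beta_i^\mu=\beta\prod_{\nu\ne\mu}\Theta_i^\nu$. The slow regime of Ref. [5] is that of large $\tau$, and our threshold estimates are uniform in $\tau$. We set $\kappa=0$.

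∘ *Snapshot scheme.* To separate slowness from averaging, we also consider $s^\nu(t)=\sigma^\nu(\hat t)$, with $\kappa=1$.

*Melting at large connectivity.* The annealed equation $m=\tanh(Bm^M)$, with $B=\beta c$, has its spinodal at

$$
\sinh 2u_*=2Mu_*,\qquad m_*=\tanh u_*,\qquad B_*=u_*/m_*^M,
$$

where $u_*>0$. Define

$$
T_\kappa=\frac{c-d_\kappa}{B_*},\qquad
d_\kappa=1+v(m_*u_*-1)-(1-\kappa)\Big(1-\frac1M\Big), \tag{2}
$$

and let $\mathcal M_\mu=N^{-1}\sum_i\sigma_i^\mu$.

**Theorem 1.** *There are $C$ and $c_0$, depending only on $M$, with the following property. Fix $c\ge c_0$, a scheme, $\tau$ and $T$. There are $\gamma>0$ and $t_0$, independent of $N$, such that with high probability (w.h.p.) over the graphs, (i) and (ii) hold with probability at least $1-e^{-\gamma N}$ over the dynamics.*

*(i) If $T\le T_\kappa-Cc^{-1/4}$, then $\mathcal M_\mu(t)\ge m_*-2c^{-1/2}$ for all $\mu$ and $t\le e^{\gamma N}$.*

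*(ii) If $T\ge T_\kappa+Cc^{-1/4}$, then $|\mathcal M_\mu(t)|\le3c^{-1/2}$ for all $\mu$ and $t_0\le t\le e^{\gamma N}$.*

*Moreover, the RS spinodal of the $(M+1)$-spin ferromagnet on a random hypergraph with the same degree distribution is $T_1+O(c^{-1/2})$.*

The higher-order scheme thus reproduces both the slope and the intercept of the multi-spin melting line. The thermal scheme misses the intercept by

$$
T_0-T_1=\frac{M-1}{MB_*}, \tag{3}
$$

for either degree distribution. For two ER layers, $T_1\approx0.5826\,(c-0.867)$ and $T_0\approx0.5826\,(c-0.367)$. Between these temperatures, away from the error margins, the higher-order system melts in bounded time while the thermal system survives exponentially long.

The gap comes from fluctuations of the record. An instantaneous $\Theta_i^\nu$ has variance close to $(1-m^2)/c$, which lowers the mean of the concave function in Eq. (1). Thermal averaging removes this variance. Slowness alone does not, since the snapshot scheme melts at $T_1$ for every $\tau$, to the same accuracy.

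*Order at vanishing temperature.* Now take ER layers and let $\mathcal M(t)$ be the $N\to\infty$ limit of $\mathcal M_\mu(t)$. Call the system *ordered* if $\mathcal M(t)\ge3/4$ for all $t$.

The percolation threshold $c_{sp}$ is the smallest $c$ for which $P=(1-e^{-cP})^M$ has a positive root. It satisfies $c_{sp}=\ln M+\ln\ln M+1+o(1)$ [5,13]. With $I_0$ the modified Bessel function, define

$$
c_{ho}=\ln M+2\ln\ln M+a,\qquad a=\ln\Big(2\min_{r>0}\frac{I_0(r)}{r^2}\Big)\approx0.050. \tag{4}
$$

**Theorem 2.** *Let $0<\varepsilon<1/2$ and $M\ge M_0(\varepsilon)$. Let $T>0$ be sufficiently small, depending on $M$, $c$ and $\varepsilon$.*

*(i) For every $\tau$, the thermal scheme is ordered if $c\ge c_{sp}+\varepsilon$. If $c<c_{sp}$, then $\mathcal M(t)\to0$; this last statement holds for all $M\ge2$ and $T>0$.*

*(ii) The higher-order scheme is ordered if $c\ge c_{ho}+\varepsilon$. If $c\le c_{ho}-\varepsilon$, then $\mathcal M(t)\le\varepsilon$ at a time depending only on $\varepsilon$.*

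The proof is in the Supplementary Material, and the mechanism is as follows. In the thermal scheme a failed neighbor contributes zero to $\Theta$, so one functioning neighbor is enough support. In the higher-order scheme a failed neighbor points down half of the time, and then cancels a functioning one. If a small fraction $p$ of spins points down, a layer produces a tie with probability about $e^{-c}I_0(2c\sqrt p)$. Any tie randomizes the node, which suggests

$$
\dot p\simeq-p+\tfrac12Me^{-c}I_0(2c\sqrt p).
$$

This equation loses its fixed points at $c_{ho}+o(1)$.

*Discussion.* Each realization of interdependence matches the multi-spin ferromagnet in one of the two regimes and departs from it in the other. For many layers, Theorem 2 establishes an excess fragility of the kind observed in Ref. [5] and gives its size, $c_{ho}-c_{sp}=\ln\ln M+a-1+o(1)$.

That work linked the fragility to escape from the window between $c_{sp}$ and the XOR-SAT satisfiability point $c_{cx}\sim M$. For large $M$, however, both schemes are ordered at low temperature on all but a vanishing fraction of this window. Hence $c_{cx}$ is not the melting threshold of either dynamics.

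Our results are asymptotic in $c$ or in $M$. They do not locate the thresholds for two or three layers of small degree, and they do not cover partial interdependence. Whether the higher-order and multi-spin spinodals agree at the next order in $1/c$ remains open.

## References

[1] S. V. Buldyrev, R. Parshani, G. Paul, H. E. Stanley and S. Havlin, Nature **464**, 1025 (2010).

[2] J. Gao, S. V. Buldyrev, H. E. Stanley and S. Havlin, Nat. Phys. **8**, 40 (2012).

[3] M. Molloy, Random Struct. Algorithms **45**, 498 (2014); M. Jerrum and T. Makai, arXiv:1906.09977.

[4] M. M. Danziger, I. Bonamassa, S. Boccaletti and S. Havlin, Nat. Phys. **15**, 178 (2019).

[5] I. Bonamassa, B. Gross and S. Havlin, *Realizing interdependent couplings as thermal or higher-order interactions*, arXiv:2110.08907.

[6] S. Franz, M. Mézard, F. Ricci-Tersenghi, M. Weigt and R. Zecchina, Europhys. Lett. **55**, 465 (2001).

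[7] M. Mézard, F. Ricci-Tersenghi and R. Zecchina, J. Stat. Phys. **111**, 505 (2003).

[8] B. Gross, I. Bonamassa and S. Havlin, Phys. Rev. Lett. **129**, 268301 (2022), and arXiv:2306.05573; I. Bonamassa *et al.*, arXiv:2401.09313.

[9] I. Bonamassa *et al.*, arXiv:2207.01669; Y. Sallem *et al.*, arXiv:2512.20130.

[10] H. J. Kappen and J. J. Spanjers, Phys. Rev. E **61**, 5658 (2000); Y. Roudi and J. Hertz, arXiv:1103.1044.

[11] C. Cooper, R. Elsässer and T. Radzik, arXiv:1404.7479; N. Shimizu and T. Shiraga, arXiv:2002.07411.

[12] P. Dionigi and D. Keliger, arXiv:2506.12872.

[13] G. Semerjian, J. Stat. Phys. **130**, 251 (2008).

[14] J. Friedman, Mem. Amer. Math. Soc. **195**, no. 910 (2008).

[15] C. M. Le, E. Levina and R. Vershynin, arXiv:1506.00669, Theorem 1.1.

## Methods

**Graph estimates.** A bar denotes an average over nodes. We write $\|y\|^2=\overline{y^2}$ and $w^\nu=k^\nu/c$. Constants $C$ and those in $O(\cdot)$ depend only on $M$. The degree $c$ is large and fixed, and terms that vanish as $N\to\infty$ are absorbed in the errors.

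The joint empirical degree distribution, with its exponential moments, converges in probability to that of $M$ independent Poisson or constant variables. Thus w.h.p.

$$
\overline w\to1,\qquad \|w-1\|^2\to v/c,\qquad \overline{|w-1|^3}=O(c^{-3/2}),
$$

and $\overline{e^k}$ stays bounded in $N$. Call a node *typical* if all its degrees lie in $[c/2,2c]$. The other nodes contribute $O(c^{-4})$ to the average of any fixed polynomial in the degrees, so we may drop or restore them in the averages below.

For a random regular graph, all nontrivial eigenvalues have modulus at most $2\sqrt{c-1}+1$ w.h.p. [14]. For an ER graph, deleting the edges at nodes of degree above $2c$ leaves a matrix $A'$ with $\|A'-\mathbb EA\|_{\rm op}=O(\sqrt c)$ w.h.p. [15]. The mean square number of deleted edges per node converges to a quantity exponentially small in $c$. In both cases, therefore,

$$
\|Ay/c-\overline y\|\le C\big(c^{-1/2}\|y\|+c^{-2}\big)\quad\text{for all }y\in[-2,2]^N. \tag{5}
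$$

We fix graphs with these properties.

**Expansion for an arbitrary configuration.** Assume $B\le2B_*$ and fix a layer $\mu$. Put $y^\mu=\sigma^\mu$, and $y^\nu=s^\nu$ for $\nu\ne\mu$. Define

$$
x_\nu=\overline{w^\nu y^\nu},\qquad Z^\mu=\frac{A^\mu y^\mu}{c}-x_\mu,\qquad Z^\nu=\frac{A^\nu y^\nu}{k^\nu}-x_\nu\quad(\nu\ne\mu).
$$

Then $F_i^\mu=\phi(\mathbf x+Z_i)$, where $\phi(\mathbf x)=\tanh(B\prod_\nu x_\nu)$. We write $\mathbf x^\mu$ when the layer needs to be specified.

Each $Z^\nu$ is linear in $y^\nu$. We have $\overline{Z^\mu}=0$, and for $\nu\ne\mu$,

$$
w^\nu Z^\nu=(A^\nu y^\nu/c-x_\nu)+x_\nu(1-w^\nu),\qquad \overline{w^\nu Z^\nu}\to0.
$$

Since $x_\nu$ is the mean of $A^\nu y^\nu/c$ and $|x_\nu|\le2\|y^\nu\|$, Eq. (5) gives

$$
\|Z^\nu\|\le C\big(c^{-1/2}\|y^\nu\|+c^{-2}\big) \tag{6}
$$

for every $\nu$ and every $y^\nu\in[-2,2]^N$. At typical nodes the first three derivatives of $\phi$ are bounded. In particular, every configuration satisfies

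$$
\|F^\mu-\phi(\mathbf x)\|\le Cc^{-1/2}. \tag{7}
$$

Put $\delta^\mu=w^\mu-1$, and $\delta^\nu=w^\mu-w^\nu$ for $\nu\ne\mu$. Subscripts on $\phi$ denote derivatives at $\mathbf x$. Taylor's theorem gives

$$
\overline{w^\mu F^\mu}=\phi(\mathbf x)+\sum_\nu\phi_\nu\,\overline{\delta^\nu Z^\nu}+\frac12\sum_{\nu,\lambda}\phi_{\nu\lambda}\,\overline{Z^\nu Z^\lambda}+O\big(\overline{|Z|^3}+c^{-3/2}\big). \tag{8}
$$

The weight was removed from the quadratic term using $|w-1||Z|^2\le|w-1|^3+|Z|^3$. As $Z$ is bounded at typical nodes, Eqs. (6) and (8) already give $\overline{w^\mu F^\mu}=\phi(\mathbf x)+O(1/c)$. It remains to identify this correction along the dynamics.

**Control of the noise.** We use finitely many observables $Y$. An update of spin $(j,\nu)$ changes each by at most $\Lambda(1+k_j^\nu)/N$, with $\Lambda$ independent of $N$. Let $\tilde Y$ be the martingale part of $Y$. Because $\overline{e^k}$ is bounded, there is $\Lambda'$ such that

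$$
\exp\{\theta N\tilde Y(t)-\Lambda'\theta^2Nt\}
$$

is a supermartingale for $|\theta|\le1/(2\Lambda)$.

Doob's inequality and a union bound give $\gamma>0$ and an event $\mathcal E$ of probability at least $1-e^{-\gamma N}$. On $\mathcal E$, every $\tilde Y$ varies by at most $c^{-3}$ in each unit time interval up to $e^{\gamma N}$. If $Y$ has drift $-nY+S$ with $1\le n\le4$, then on $\mathcal E$

$$
Y(t)=e^{-nt}Y(0)+\int_0^te^{-n(t-t')}S(t')\,dt'+O(c^{-3}). \tag{9}
$$

**Reference spins.** Introduce spins $\eta_i^\mu$ that start at $+1$ and use the same clocks and variables $U$ as $\sigma_i^\mu$, but with the spatially uniform threshold $\phi(\mathbf x^\mu)$. Let

$$
\dot\omega_\mu=-\omega_\mu+\phi(\mathbf x^\mu),\qquad\omega_\mu(0)=1,\qquad\zeta_i^\mu=\eta_i^\mu-\omega_\mu.
$$

The fraction $D_\mu$ of sites where $\sigma^\mu\ne\eta^\mu$ has drift $-D_\mu+\frac12\overline{|F^\mu-\phi(\mathbf x^\mu)|}$. By Eqs. (7) and (9), on $\mathcal E$,

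$$
\|\sigma^\mu-\eta^\mu\|\le Cc^{-1/4}. \tag{10}
$$

Thermal averages satisfy $\langle\sigma_i^\mu-\omega_\mu\rangle=\int_0^te^{-(t-t')}\langle F_i^\mu-\phi(\mathbf x^\mu)\rangle\,dt'$. Equation (7) then gives

$$
\|\langle\sigma^\mu\rangle-\langle\omega_\mu\rangle\|\le Cc^{-1/2}. \tag{11}
$$

Define $Z'$ like $Z$, replacing each configuration $\sigma^\nu$ by $\eta^\nu$ and each thermal record by the constant $\langle\omega_\nu\rangle$, at the corresponding times. Applying Eq. (6) to the differences yields

$$
\|Z^\nu-Z'^\nu\|\le Cc^{-3/4}. \tag{12}
$$

We claim that the moments of $Z'$ can be computed as if the reference spins were independent with means $\omega_\nu$. Each $\zeta_j$ has drift $-\zeta_j$, and no two spins update simultaneously. A homogeneous multilinear form $Y$ of degree $n$ in the $\zeta$'s, with coefficients fixed by the graphs, therefore has drift $-nY$. It starts at zero, so Eq. (9) keeps it $O(c^{-3})$. In particular $\overline{w^\nu\eta^\nu}=\omega_\nu+O(c^{-3})$.

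Now use $\zeta_j^2=1-\omega^2-2\omega\zeta_j$ to eliminate repeated factors. Each average over typical nodes of $\delta^\nu Z'^\nu$, $Z'^\nu Z'^\lambda$ or $(Z'^\nu)^4$ becomes its independent-spin expectation plus a bounded number of such forms, multiplied by polynomials in $\omega$. These forms obey the required jump bound, since a spin enters only the terms of its neighbors. In the snapshot scheme there are also bilinear forms with one factor at time $t$ and one at $\hat t$. Each equals an equal-time form at the start of a stage and has drift $-Y$ during it, so it too is $O(c^{-3})$. This proves the claim.

Thus, up to errors $O(c^{-2})$, and for $\nu\ne\mu$,

$$
\overline{\delta^\mu Z'^\mu}=\frac{v\omega_\mu}{c},\qquad
\overline{(Z'^\mu)^2}=\frac{1-\omega_\mu^2+v\omega_\mu^2}{c},\qquad
\overline{\delta^\nu Z'^\nu}=0,\qquad
\overline{(Z'^\nu)^2}=\kappa\,\frac{1-\omega_\nu^2}{c}.
$$

Here $\omega_\nu$ is taken at the time of the record. Mixed second moments and fourth moments are $O(c^{-2})$, so $\overline{|Z'|^3}=O(c^{-3/2})$.

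By Eq. (12) and Cauchy–Schwarz, replacing $Z$ by $Z'$ in the linear and quadratic terms of Eq. (8) costs $O(c^{-5/4})$. By Eq. (10), so does replacing $\omega_\nu$ by $x_\nu$ in the moments above. The remainder in Eq. (8) is $O(c^{-3/2})$, because $|Z|^3\le C(|Z'|^3+|Z-Z'|^2)$ at typical nodes.

The weighted magnetization $m_\mu=\overline{w^\mu\sigma^\mu}$ has drift $-m_\mu+\overline{w^\mu F^\mu}$. We conclude that on $\mathcal E$, for all $t\le e^{\gamma N}$,

$$
m_\mu(t)=e^{-t}+\int_0^te^{-(t-t')}G_\mu\big(\mathbf x^\mu(t')\big)\,dt'+O(c^{-5/4}), \tag{13}
$$

where $G_\mu=\phi+R_\mu/c$ and

$$
R_\mu=vx_\mu\phi_\mu+\frac{1-x_\mu^2+vx_\mu^2}{2}\,\phi_{\mu\mu}+\frac\kappa2\sum_{\nu\ne\mu}(1-x_\nu^2)\,\phi_{\nu\nu}. \tag{14}
$$

**Melting thresholds.** Put $z=B\prod_\nu x_\nu$. Equation (14) gives $G_\mu=(1+W/c)\tanh z$, where $W$ is smooth on $[-2,2]^M\times[0,2B_*]$ and even in each $x_\nu$. So $G_\mu$ is odd in each coordinate. For positive arguments, its logarithmic derivative with respect to any $\ln x_\nu$ or $\ln B$ is $2z/\sinh2z+O(1/c)$. It therefore increases in all of them when $c$ is large.

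At $B=B_*$ and $\mathbf x=(m_*,\dots,m_*)$, the identity $Mu_*(1-m_*^2)=m_*$ gives

$$
\phi_\nu=\frac1M,\qquad\phi_{\nu\nu}=-\frac{2u_*}M,\qquad B\,\partial_B\phi=\frac{m_*}M,\qquad R_\mu=-\frac{m_*}{M}\,d_\kappa.
$$

For a large constant $C_1$, let $B_\pm=B_*(1+d_\kappa/c\pm C_1c^{-5/4})$, and let $g_\pm(\ell)$ be $G_\mu(\ell,\dots,\ell)$ at $B_\pm$. With $\Delta=C_1m_*c^{-5/4}/(2M)$, we claim that for large $c$

$$
g_+(m_*)\ge m_*+\Delta,\qquad g_-(\ell)\le\ell-\Delta\quad(1/c\le\ell\le2). \tag{15}
$$

The first inequality holds because the terms of order $1/c$ cancel at $m_*$. For the second, $B_*$ is the unique minimum of $u/\tanh^Mu$, and this minimum is nondegenerate. Hence $\ell-\tanh(B_*\ell^M)\ge\alpha\ell(\ell-m_*)^2$ on $[0,2]$ for some $\alpha>0$. Near $m_*$, the terms of order $1/c$ are $O(|\ell-m_*|/c)$, and the square absorbs them up to $O(c^{-2})$. Away from $m_*$, the margin is proportional to $\ell$ and all corrections are $O(\ell/c)$.

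In the thermal scheme, a deterministic bound on $m_\nu(\hat t)$ that holds on $\mathcal E$ also holds for $\langle m_\nu(\hat t)\rangle$, up to $O(e^{-\gamma N})$. The following arguments therefore apply to it stage by stage.

*Survival.* Let $B_+\le B\le2B_*$, and suppose all $m_\nu\ge m_*$ before time $t$. Equations (13) and (15) give $m_\mu(t)\ge m_*+\Delta-Cc^{-5/4}>m_*$ if $C_1$ is large. So no $m_\mu$ falls below $m_*$.

If $B>2B_*$, Eq. (6) shows that, while this bound holds, nodes with some $x_\nu+Z_i^\nu\le0$ carry weight $O(1/c)$. At all other nodes $F_i^\mu$ increases with $B$. Hence $\overline{w^\mu F^\mu}\ge\tanh2u_*-O(1/c)$, and Eq. (9), whose proof does not involve $B$, gives the same conclusion.

*Collapse.* Let $B\le B_-$, and suppose all $|m_\nu|\le\ell$ from a deterministic time $t'$ onward, where $1/c\le\ell\le2$. The records obey this bound after $t'+\tau$. Equations (13) and (15) then give $|m_\mu|\le\ell-c^{-5/4}$ after $t'+\tau+2\ln c$. Starting at $\ell=2$, at most $2c^{5/4}$ such steps give $|m_\mu|\le1/c$.

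Finally, $|\mathcal M_\mu-m_\mu|\le\|w^\mu-1\|\le2c^{-1/2}$ and $c/B_\pm=T_\kappa+O(c^{-1/4})$. This proves Theorem 1(i) and (ii).

**The multi-spin spinodal.** The RS ferromagnetic solution [6] is the limit of the distributional recursion

$$
H_{n+1}=\sum_{i=1}^{k}\operatorname{artanh}\Big(\tanh\beta\prod_{j=1}^M\tanh H_n^{(ij)}\Big),\qquad H_0=+\infty.
$$

The $H_n^{(ij)}$ are independent copies of $H_n$, and $k$ is Poisson$(c)$ or equal to $c-1$. Thus $\mathbb Ek=c+v-1$ and $\operatorname{Var}k=vc$. The recursion is monotone in $\beta$, and the spinodal is the temperature above which its limit vanishes.

Take $B\le2B_*$, and put $\ell_n=\mathbb E\tanh H_n$ and $z=B\ell_n^M$. Each summand lies in $[0,\beta]$. Hence $\operatorname{Var}\tanh H_n=O(1/c)$, and the third absolute central moment of $H_{n+1}$ is $O(c^{-3/2})$. Each summand also equals $\beta\prod_j\tanh H_n^{(ij)}+O(c^{-3})$. So $H_{n+1}$ has mean $z[1+(v-1)/c]$ and variance $vz^2/c$, both up to $O(c^{-2})$. Therefore

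$$
\ell_{n+1}=\tanh z-\frac{z\operatorname{sech}^2z}{c}\,\big[1+v(z\tanh z-1)\big]+O(c^{-3/2}).
$$

At $z=u_*$ the correction is $-m_*d_1/(Mc)$. The monotonicity argument and Eq. (15) apply to this map, with $\kappa=1$ and $c^{-3/2}$ in place of $c^{-5/4}$. At $B_+$ we obtain $\ell_n\ge m_*$ for all $n$. At $B_-$ the sequence falls below $1/c$ and then tends to zero, since $\ell_{n+1}\le B\ell_n^M$. The spinodal is therefore $T_1+O(c^{-1/2})$, which completes Theorem 1. ∎

## Supplementary Material

### S1. The limiting tree

Around a uniformly chosen node, the ER layers converge to a tree in which each node has an independent Poisson$(c)$ number of children in each layer. We call the children in layer $\nu$ the $\nu$-children.

A spin at distance $n$ can affect the root by time $t$ only through time-ordered updates along the connecting path. The expected number of such paths is at most $(M^2ct)^n/n!$. Thus, for given thermal records, each spin at time $t$ is a.s. determined by finitely many updates, and the dynamics is uniquely defined. By induction over stages, the thermal records can also be approximated by functions of finite neighborhoods. Local convergence then shows that $\mathcal M_\mu(t)$ tends in probability to the expected root spin $\mathcal M(t)$.

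Below, $o(1)$ refers to $M\to\infty$.

### S2. The thermal scheme

While all $\beta_i^\mu\ge0$, layer $\mu$ evolves monotonically and symmetrically under spin reversal. Couple it to a copy started from all $-1$, with the same local temperatures and noise. Then $\langle\sigma_i^\mu(t)\rangle$ is the probability that the two copies disagree at $i$, so it is nonnegative. By induction over stages, $0\le\beta_i^\mu\le\beta$ at all times.

• **No order below $c_{sp}$.** Call node $i$ *$\mu$-hot* if $\beta_i^\mu(t)\to0$. Call spin $(i,\mu)$ *alive* if $\langle\sigma_i^\mu(t)\rangle\not\to0$. At a $\mu$-hot node, the two copies agree throughout $[t-L,t]$ with probability tending to one, for any fixed $L$.

Consider a finite component of layer $\mu$ after the $\mu$-hot nodes are removed. Since $\beta<\infty$, each unit time interval has, independently, a fixed positive probability of setting the whole component to $+1$ in both copies. A new disagreement can then enter only from its hot boundary. Letting $t\to\infty$ and then $L\to\infty$ shows that none of its $\mu$-spins is alive. An alive spin $(i,\mu)$ therefore starts an infinite self-avoiding $\mu$-path of nodes that are not $\mu$-hot.

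Let $\mathcal G$ be the set of non-root nodes that start such a path, directed away from the root, in the layer of their parent edge. Every infinite self-avoiding path eventually leads away from the root. So $\mathcal G$ is nonempty if any spin is alive.

Take $j\in\mathcal G$ with parent edge in layer $\mu$. It has a $\mu$-child in $\mathcal G$. Since $j$ is not $\mu$-hot, it has, for each $\nu\ne\mu$, a $\nu$-neighbor whose $\nu$-spin is alive. Take the $\nu$-path from that neighbor, keeping only the part after $j$ if it passes through $j$. This path starts at a $\nu$-child of $j$ and leads away from the root. Hence every node of $\mathcal G$ has a child in $\mathcal G$ in every layer.

The probability that a node supports such a structure to depth $n$ obeys $P_{n+1}=(1-e^{-cP_n})^M$, with $P_0=1$. For $c<c_{sp}$ it tends to zero. So a.s. no spin is alive, and $\mathcal M(t)\to0$ by bounded convergence.

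• **Order above $c_{sp}+\varepsilon$.** Fix a large $k_{\max}$. Define the *strong* nodes as the largest set in which each member, with parent edge in layer $\mu$, has:

1. a strong child in every layer $\nu\ne\mu$;
2. at least $0.9c$ strong $\mu$-children, and at most $1.1c$ $\mu$-children in total;
3. at most $k_{\max}$ children in each layer.

We treat the root as though it had a parent edge in the observed layer.

The strong set is obtained by repeatedly deleting nodes that violate these conditions. If the deletion probability is at most $1/c$ after one round, then after the next it is at most

$$
Me^{1-c}+e^{-\Omega(c)}+M\,\mathbb P\big(\mathrm{Poisson}(c)>k_{\max}\big).
$$

For $c\ge c_{sp}+\varepsilon$ we have $cMe^{1-c}\le e^{-\varepsilon}+o(1)$. The displayed sum is then at most $1/c$ for large $M$ and $k_{\max}$. So a node is strong with probability at least $1-1/c$.

Fix the tree and choose $\beta$ with $\beta(0.8/k_{\max})^{M-1}\ge2$. We place marks on strong nodes, initially none. When a strong node updates the spin in its parent layer $\mu$, it becomes marked if $U>\tanh2$ or if more than a third of its strong $\mu$-children are marked. Otherwise it becomes unmarked.

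Marks of different children are independent. While all mark probabilities are at most $0.1$, Hoeffding's inequality shows that an update marks a node with probability at most $(1-\tanh2)/2+e^{-\Omega(c)}<0.07$. These probabilities are uniformly Lipschitz in time, so they never reach $0.1$.

We claim that every unmarked strong node has spin $+1$ in its parent layer. Suppose this holds up to the start of a stage. The records of these spins are then at least $0.8$, and all other records are nonnegative. So $\beta_j^\mu\ge2$ at each strong node throughout the stage. At an update that leaves $j$ unmarked,

$$
h_j^\mu\ge2\cdot\tfrac23(0.9c)-(1.1c+1)\ge1.
$$

Thus $F_j^\mu\ge\tanh2\ge U$, and the claim persists. It follows that $\mathcal M(t)\ge0.8(1-1/c)\ge3/4$, which proves Theorem 2(i).

### S3. The higher-order scheme

For independent Poisson variables $X_\pm$ with means $cp_\pm$,

$$
\mathbb P(X_+=X_-)=e^{-c(p_++p_-)}I_0\big(2c\sqrt{p_+p_-}\big). \tag{S1}
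$$

Now take $p_-=p$ and $p_+=1-p$. Summing over $d=X_--X_+\ge1$ and using $(n+d)!\ge n!\,d!$ gives

$$
\mathbb P(X_+<X_-)\le e^{-c}I_0(2c\sqrt p)\,(e^{cp}-1). \tag{S2}
$$

For $p\le1/4$ and large $c$, Markov's inequality applied to $3^{(X_--X_+)/2}$ gives

$$
\mathbb P(X_+-X_-\le1)\le\sqrt3\,e^{-c(1-\sqrt3/2)}\le e^{-c/8}. \tag{S3}
$$

• **Order above $c_{ho}+\varepsilon$.** We again use marks, initially absent. For a node with parent edge in layer $\mu$, let $\hat h^\nu$ be the number of unmarked $\nu$-children minus the number of marked ones. Subtract one more when $\nu=\mu$, to allow for the parent. Set

$$
\hat F=\begin{cases}
\tanh\big(\beta/\prod_{\nu\ne\mu}k^\nu\big),&\min_\nu\hat h^\nu\ge1,\\
0,&\min_\nu\hat h^\nu=0,\\
-1,&\min_\nu\hat h^\nu<0.
\end{cases}
$$

At an update of its $\mu$-spin, the node becomes marked exactly when $U>\hat F$. By induction over updates, $h^\nu\ge\hat h^\nu$ and $F^\mu\ge\hat F$. So unmarked nodes have $\mu$-spin $+1$. The same rule can be applied to the root.

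A mark depends only on the subtree below the node, so children are marked independently with a common probability $p(t)$. By Eqs. (S1)–(S3), for $p\le1/4$,

$$
\dot p\le-p+Me^{-c}I_0(2c\sqrt p)\big(e^{cp}-\tfrac12\big)+e^{-c/8}+\epsilon_\beta.
$$

Here $\epsilon_\beta$ bounds the contribution of the first case of $\hat F$. It is independent of time and tends to zero as $\beta\to\infty$.

Let $r_*$ attain the minimum in Eq. (4), and put $p_*=r_*^2/(4c^2)$. For $c\ge c_{ho}+\varepsilon$ we have $c^2Me^{-c}\le e^{-a-\varepsilon}(1+o(1))$. At $p=p_*$, the right-hand side above is therefore at most $p_*(e^{-\varepsilon}-1+o(1))+\epsilon_\beta$. This is negative for large $M$ and $\beta$. Hence $p(t)\le p_*$ and $\mathcal M(t)\ge1-2p_*\ge3/4$ for all $t$.

• **Melting below $c_{ho}-\varepsilon$.** We first take $T=0$, where $F=\operatorname{sign}\prod_\nu h^\nu$ and $\operatorname{sign}0=0$. If $c<\frac12\ln M$, the root is isolated in some layer with probability $1-o(1)$, so $\mathcal M(t)\le e^{-t}+o(1)$. We may thus assume $c\ge\frac12\ln M$.

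*Step 1: decoupling from the parent.* Let $j$ have its parent edge in layer $\mu$. Its *cavity system* is the dynamics on its subtree with the parent's $\mu$-spin held at $+1$. Let $p(t)$ now be the probability that $\sigma_j^\mu(t)=-1$ in this system.

Call $j$ *shielded* up to time $t$ if, in its cavity system, the $\mu$-spins of its $\mu$-children sum to at least 2 throughout $[0,t]$. The parent then cannot change the sign of $h_j^\mu$. So the subtree evolves in the same way up to time $t$, whatever the parent does. Let $q(t)$ be the probability of not being shielded.

The expected number of downward flips of the cavity spin by time $t$ is at most $p(t)+\int_0^tp$. A child is therefore shielded and always $+1$, except with probability at most $q+p+\int_0^tp$. If this is at most $1/4$, Eq. (S3) gives $q\le e^{-c/8}$. Since $q$ is continuous and $q(0)\le e^{-c/8}$,

$$
q(t)\le e^{-c/8}\quad\text{as long as}\quad p(t)+\int_0^tp\le\tfrac18. \tag{S4}
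$$

*Step 2: growth of errors.* Node $j$ has a tie in a layer $\nu\ne\mu$ if all its $\nu$-children are shielded and their cavity spins sum to zero. These events are independent across layers. Each has probability $e^{-c}I_0(2c\sqrt{p_+p_-})$, where $p_\pm$ is the probability of being shielded with spin $\pm1$. We have $p_-\ge p-q$ and $p_+\ge1-p-q$. A tie makes the update a fair coin, so

$$
\dot p\ge-p+\tfrac12\Big(1-\exp\big\{-(M-1)e^{-c}I_0(2c\sqrt{p_+p_-})\big\}\Big). \tag{S5}
$$

Choose $\rho\in(0,1/2)$ with $(1-\rho)^3\ge e^{-\varepsilon/2}$. Define

$$
J(\xi)=2e^{-a}I_0(\sqrt\xi),\qquad\psi(\xi)=e^\varepsilon(1-\rho)^2J\big((1-\rho)\xi\big)-\xi.
$$

The definition of $a$ gives $J(\xi)\ge\xi$. Hence $\psi(\xi)$ is at least a positive constant times $J((1-\rho)\xi)$, and

$$
t_1=1+\int_0^\infty\frac{d\xi}{\psi(\xi)}<\infty.
$$

Put $p_1=\rho/[8(1+t_1)]$. Both $t_1$ and $p_1$ depend only on $\varepsilon$.

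Suppose $p<p_1$ throughout $[0,t_1]$, so that Eq. (S4) applies, and let $\xi=4c^2p$. Then

$$
4c^2p_+p_-\ge(1-\rho)\xi-o(1),\qquad c^2(M-1)e^{-c}\ge e^{\varepsilon-a}(1-o(1)).
$$

Also $J'/J\le1/4$, and $1-e^{-x}\ge(1-\rho)\min\{x,\rho\}$ for $x\ge0$. For large $M$, Eq. (S5) therefore gives

$$
\dot\xi\ge\min\{\psi(\xi),\ \rho c^2/2\}.
$$

This forces $\xi$ to reach $\rho c^2/2>4c^2p_1$ by time $t_1$, a contradiction. So $p$ reaches $p_1$ by time $t_1$.

*Step 3: loss of magnetization.* Put $t_2=t_1+\ln(3/\varepsilon)$. Since $-p\le\dot p\le1-p$, both $p$ and $1-p$ are at least $p_2=p_1e^{-t_2}$ on $[t_1,t_2]$.

Fix $t$ in this interval. If the root's $\nu$-spin has not yet been updated, its $\nu$-children follow their cavity systems exactly. Consider the event that this spin has not been updated and that these cavity spins sum to zero. Such events are independent across layers, and each has probability at least $e^{-t_2}e^{-c}I_0(2cp_2)$.

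Now $Me^{-c}$ is at least a constant times $(\ln M)^{-2}$. On the other hand, $I_0(2cp_2)$ grows at least as a positive power of $M$, because $c\ge\frac12\ln M$. So the root has a tie at time $t$ with probability $1-o(1)$, uniformly on $[t_1,t_2]$. Integrating $\dot{\mathcal M}=-\mathcal M+\mathbb EF$ gives

$$
\mathcal M(t_2)\le e^{-(t_2-t_1)}+o(1)\le\varepsilon/2.
$$

The root spin at time $t_2$ is a.s. determined by finitely many updates, so $\mathcal M(t_2)$ is continuous at $T=0$. Hence $\mathcal M(t_2)\le\varepsilon$ for all sufficiently small $T$. This completes Theorem 2(ii). ∎
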